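\documentclass[12pt,oneside]{amsart}
\usepackage{amsthm,amsfonts,amssymb}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{conjecture}[subsection]{Conjecture}
\newtheorem{claim}[subsubsection]{Claim}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\OOO}{{\mathcal{O}}}
\newcommand{\LLL}{{\mathcal{L}}}
\newcommand{\FFF}{{\mathcal{F}}}
\newcommand{\down}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Weil}{\operatorname{Weil}}
\newcommand{\ver}{\operatorname{ver}}
\newcommand{\hor}{\operatorname{hor}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Shokurov's characterization of toric varieties]
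{On Shokurov's characterization of toric varieties:\\
A proof by logarithmic forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Prokhorov's theorem on purely log terminal
threefold pairs $(X,D=\sum d_iD_i)$ with $K_X+D\equiv 0$: the sum
$\sum d_i$ is at most $\dim(X)$ plus the rank of the group of Weil
divisors modulo algebraic equivalence, and the extremal pairs are
toric and can be listed. The proof does not use the Minimal Model
Program and is the same in every dimension. Its first half proves
Shokurov's conjecture for all projective log canonical pairs with
$K_X+D\equiv0$.
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with recognizing a toric variety by the size
of a boundary on it. For a normal projective variety $X$ put
$\rho=\rk(\Weil(X)/\approx)$, where $\approx$ stands for algebraic
equivalence of Weil divisors. A toric $X$ has exactly $\rho+\dim(X)$
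invariant prime divisors, and their sum is a log canonical
anticanonical boundary. Shokurov predicted that this is the extreme
case.

\begin{conjecture}[\cite{Sh}]
\label{conj}
If $(X,D=\sum d_iD_i)$ is a projective log canonical pair with
$K_X+D\equiv0$, then $\sum d_i\le\rho+\dim(X)$, and equality is
possible only when $(X,\down{D})$ is toric.
\end{conjecture}

Shokurov settled the case of surfaces, Yao \cite{Y} the case of a
smooth variety with a reduced simple normal crossing boundary, and
Brown, McKernan, Svaldi and Zong \cite{BMSZ} the general case. Our
purpose is a simple proof of the following result, which also lists
the extremal pairs.

\begin{theorem}[Prokhorov \cite{P}]
\label{main}
Let $(X,D=\sum d_iD_i)$ be a complex projective purely log terminal
pair of dimension three with $K_X+D\equiv0$. Then
$\sum d_i\le\rho+3$. If $\sum d_i=\rho+3$, then $(X,\down{D})$ is
toric and is one of the following:
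\begin{enumerate}
\item[(i)] $X\simeq\PP^3$, and $\down{D}$ is zero or a plane;
\item[(ii)] $X\simeq\PP^1\times\PP^2$, and $\down{D}$ is
$\PP^1\times\{\mathrm{line}\}$ or a sum of at most two fibers of
$X\to\PP^1$;
\item[(iii)]
$X\simeq\PP(\OOO_{\PP^1}^{\oplus2}\oplus\OOO_{\PP^1}(d))$ with
$d\ge1$, and $\down{D}=\PP(\OOO_{\PP^1}^{\oplus2})$;
\item[(iv)] $X\simeq\PP^1\times\PP^1\times\PP^1$, and $\down{D}$ is
a sum of at most two fibers of one projection $X\to\PP^1$;
\item[(v)] $X\simeq\PP(\OOO_{\PP^2}\oplus\OOO_{\PP^2}(d))$ with
$d\ge1$;
\item[(vi)] $X\simeq\PP(\OOO_{\PP^1\times\PP^1}\oplus\LLL)$ with
$\LLL$ a nontrivial line bundle.
\end{enumerate}
In {\rm(v)} and {\rm(vi)}, $\down{D}$ consists of a negative section
and possibly one more section, disjoint from it.
\end{theorem}

Here empty sums are allowed, and a section is called negative if its
normal bundle is not nef. We have corrected two slips in the list
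given in the arXiv version of \cite{P}. In (iii), $\down{D}$ is
described there as a section, which would be a curve. In (ii), the
case of two fibers (that is, (v) with $d=0$) is left out, although
it occurs; see the concluding remark.

The proof in \cite{P} runs the three-dimensional log Minimal Model
Program (MMP) and examines its outcomes one by one. The proof in
\cite{BMSZ} uses the MMP in all dimensions to reach a Mori dream
space, applies a local theorem to its Cox ring, and then transports
the toric structure back to $X$. Starting from \cite{BMSZ}, Enwright
and Figueroa \cite{EF} described the extremal boundaries as averages
of toric ones; see also \cite{Nef} for a related characterization of
products of projective spaces.

We need no MMP, no finite generation and no adjunction. We sort the
components of $D$ by degree and turn the relations among them into
logarithmic forms. Weak positivity bounds the degrees of these
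forms, and one summation by parts gives the inequality. In the
extremal case the same forms produce the torus. The list is then
read off from the discrepancies of toric valuations. Apart from
textbook material, the only result we quote is the general
positivity statement of Theorem~\ref{positivity}.

Some of the devices are borrowed. Making logarithmic forms out of
relations among divisors is the method of Darboux and Jouanolou
\cite{J}. Zhu \cite{Z} has related Shokurov's inequality to
logarithmic forms through the quasi-Albanese map of the Kawamata log
terminal locus; our forms may also have poles along the fractional
part of $D$. A greedy choice followed by summation by parts is
familiar from matroid theory \cite{E}. Lemma~\ref{torus} is a
variant of a theorem of Winkelmann \cite{W} (see also \cite{Br},
\cite{Be}), and testing log canonicity at the origin of Cox
coordinates is an idea of \cite{BMSZ}.

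\section{Preliminaries}
\subsection*{Notation}
We work over $\CC$. A pair $(X,D)$ consists of a normal variety of
dimension $n\ge1$ and a $\QQ$-divisor $D=\sum_{i=1}^r d_iD_i$, with
distinct prime $D_i$ and $0<d_i\le1$, such that $K_X+D$ is
$\QQ$-Cartier. It is \emph{lc} if all log discrepancies are
nonnegative, and \emph{plt} if, in addition, those of exceptional
divisors are positive. We say that $(X,\down{D})$ is \emph{toric} if
$X$ is toric and $\down{D}$ is invariant. Projective bundles
parametrize quotients.

On a projective $X$ we fix an ample divisor $H$ and write
$\deg E=E\cdot H^{n-1}$ for any Weil $\QQ$-divisor $E$. For a nonzero
rational $p$-form $\omega$, we let $\dv(\omega)$ be its divisor of
zeros and poles as a section of $\Omega^p$ on the smooth locus.

A subfield $\CC\subset F\subset\CC(X)$ defines a dominant rational
map $X\dashrightarrow Z$ with $\CC(Z)=F$. A \emph{top form} of $F$ is
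the pull-back of a nonzero rational form of degree $\dim(Z)$ on $Z$.
A prime divisor $\Gamma$ is \emph{vertical} if it does not dominate
$Z$, that is, if $\ord_\Gamma$ is nontrivial on $F$. Otherwise it is
\emph{horizontal}. Accordingly, $D=D^{\ver}+D^{\hor}$.

The following is a form of Viehweg's weak positivity theorem for
pairs. Its proof does not involve the MMP.

\begin{theorem}[{\cite[Theorem 3.4 and Remark 3.3]{CP2}}]
\label{positivity}
Let $(Y,\Delta)$ be a projective pair such that $Y$ is smooth,
$\Delta$ has simple normal crossing support and $K_Y+\Delta$ is
pseudo-effective. Let $Y\dashrightarrow Z$ be a dominant rational
map, let $\FFF\subset T_Y$ be the saturated subsheaf of vector fields
tangent to its fibers, and put $K_{\FFF}=-c_1(\FFF)$. Then
$K_{\FFF}+\Delta^{\hor}$ is pseudo-effective.
\end{theorem}

See also \cite[Theorem 2.11]{CP1} and \cite[Proposition 4.1]{Dr}.
The fibers need not be connected, since Stein factorization changes
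neither $\FFF$ nor $\Delta^{\hor}$.

\subsection{Projective bundles}
\label{bundles}
Let $Z=\PP^{n_1}\times\dots\times\PP^{n_t}$ with $t\ge0$, let
$\LLL=\OOO_Z(c_1,\dots,c_t)$ and let $q\ge1$. We recall the fan of
$\PP(\OOO_Z^{\oplus q}\oplus\LLL)$ from \cite[\S7.3]{CLS}. The
primitive generators of its rays fall into \emph{groups} of
$q+1,n_1+1,\dots,n_t+1$ vectors, and omitting one vector from each
group leaves a basis of the lattice. The first group has sum $0$ and
contains the vector $e$ of the divisor $\PP(\OOO_Z^{\oplus q})$. The
other groups have sums $c_1e,\dots,c_te$. The cones of the fan are
spanned by the sets of generators that contain no whole group.
Products of projective spaces are the case $\LLL=\OOO_Z$.

We shall prove Theorem~\ref{main} in the following form.

\begin{proposition}
\label{prop}
Let $(X,D=\sum d_iD_i)$ be a projective lc pair of dimension $n$ with
$K_X+D\equiv0$. Then $\sum d_i\le\rho+n$. If equality holds, then
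$(X,\down{D})$ is toric. If equality holds and $(X,D)$ is plt, then
there is a product of projective spaces $Z$, possibly a point, such
that one of the following holds:
\begin{enumerate}
\item[(a)] $X\simeq Z$ and $\down{D}=0$;
\item[(b)] $X\simeq\PP(\OOO_Z^{\oplus q}\oplus\LLL)$ with $q\ge1$
and $\LLL\in\Pic(Z)$ nef, and $\down{D}=\PP(\OOO_Z^{\oplus q})$;
\item[(c)] $X\simeq\PP(\OOO_Z\oplus\LLL)$ with $\LLL\in\Pic(Z)$, and
$\down{D}=\PP(\OOO_Z)+\PP(\LLL)$.
\end{enumerate}
\end{proposition}

To deduce Theorem~\ref{main}, take $n=3$. Case (a), together with (b)
and (c) for trivial $\LLL$, gives (i), (ii) and (iv). If $\LLL$ is
nontrivial, then $Z$ is $\PP^1$, $\PP^2$ or $\PP^1\times\PP^1$, which
gives (iii), (v) or (vi), respectively. In the last two cases the
sections $\PP(\OOO_Z)$ and $\PP(\LLL)$ have normal bundles
$\LLL^{-1}$ and $\LLL$. So at least one of them is negative, and the
first one is negative when $\LLL$ is nef.

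\section{Lemmas}
The three lemmas of this section serve the three assertions of
Proposition~\ref{prop}, in order.

\begin{lemma}
\label{degree}
Let $(X,D)$ be a projective lc pair with $K_X+D\equiv0$, and let
$\omega$ be a top form of a subfield $F\subset\CC(X)$. Then
$\deg(\dv(\omega)+D^{\ver})\le0$.
\end{lemma}

\begin{proof}
Take a log resolution $\pi\colon Y\to X$, and let $\Delta$ be the
proper transform of $D$ plus the reduced exceptional divisor. As
$(X,D)$ is lc, $K_Y+\Delta$ is numerically equivalent to an effective
divisor, so Theorem~\ref{positivity} applies to the map defined by
$F$. The $p$-form $\omega$ is a rational section of
$\det(T_Y/\FFF)^*$, which is a line subbundle of $\Omega_Y^p$ outside
codimension two. Hence $K_{\FFF}\sim K_Y-\dv_Y(\omega)$. Intersecting
$K_{\FFF}+\Delta^{\hor}$ with $(\pi^*H)^{n-1}$ gives
\[
0\le\deg(K_X-\dv(\omega)+D^{\hor})=-\deg(\dv(\omega)+D^{\ver}).
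\qedhere
\]
\end{proof}

\begin{lemma}[cf. \cite{W}]
\label{torus}
Let $B$ be a reduced divisor on a normal projective $n$-fold $X$. Let
$f_1,\dots,f_n$ be rational functions whose divisors are supported on
$B$. Suppose that $\omega=\bigwedge_j df_j/f_j$ is nonzero and
$\dv(\omega)=-B$. Then $X$ is toric, and $B$ is the sum of its
invariant prime divisors.
\end{lemma}

\begin{proof}
Let $U\subset X$ be the complement of the singular loci of $X$ and
$B$. Then $X\setminus U$ has codimension at least two, so
$H^0(U,\OOO_U)=\CC$. By assumption, the forms $df_j/f_j$ are a basis
of $\Omega^1_U(\log B)$. Therefore the map
\[
H^0(U,T_U(-\log B))\longrightarrow\CC^n,\qquad
\xi\longmapsto(\xi(f_j)/f_j)_j
\]
is an isomorphism. By normality, its source is the space of
derivations of $\OOO_X$ preserving the ideal of $B$, which is the Lie
algebra of the connected algebraic group $G=\Aut^0(X,B)$.

Since $G$ preserves each component of $B$, it multiplies each $f_j$
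by a character $\chi_j$. The map above is the differential of
$(\chi_1,\dots,\chi_n)\colon G\to(\CC^*)^n$. So this homomorphism is
an isogeny, and $G$ is an $n$-dimensional torus. A faithful action of
a torus is generically free, hence $X$ is toric. Finally, $\omega$ is
an invariant $n$-form, so its polar divisor is the sum of all
invariant prime divisors.
\end{proof}

Now let $X$ be a projective toric variety with lattice $N$. Let
$B_j$, $j\in J$, be the invariant prime divisors, $u_j\in N$ the
primitive generators of their rays, and $x_j$ the Cox coordinates
\cite[Chapter 5]{CLS}. Given a pair $(X,D)$, each $D_i$ is the
divisor of a polynomial $s_i$ in the $x_j$, homogeneous for the
grading by the class group. For a primitive $u\in N$, let
$\lambda(u)$ be the log discrepancy with respect to $(X,D)$ of the
toric valuation defined by $u$. Extend $\lambda$ to $N_\QQ$ by
$\lambda(tu)=t\lambda(u)$ for $t\ge0$. For $w\in\QQ^J$, give $x_j$
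the weight $w_j$, and let $v_w(s)$ be the least weight of a monomial
of $s$.

\begin{lemma}
\label{discrepancy}
If $K_X+D\equiv0$, then for every $w\in\QQ^J$
\[
\lambda\Bigl(\sum w_ju_j\Bigr)=\sum w_j-\sum d_i\,v_w(s_i).
\]
\end{lemma}

\begin{proof}
Put $B=\sum B_j$. Since $K_X+B\sim0$, the divisor $D-B$ is
$\QQ$-Cartier and numerically trivial. As $X$ is toric, it is
$\QQ$-linearly trivial. So for a suitable $l>0$ the quotient
$h=\prod s_i^{ld_i}/\prod x_j^{l}$ is a rational function on $X$ with
divisor $l(D-B)$. The character given by $m\in N^*$ is
$\prod x_j^{\langle m,u_j\rangle}$, so $v_w$ restricts on $\CC(X)$ to
the toric valuation defined by $\sum w_ju_j$. Its log discrepancy
with respect to $(X,B)$ is $0$. With respect to $(X,D)$ it is
therefore $-v_w(h)/l$.
\end{proof}

\section{Proof of Theorem \ref{main}}
It remains to establish Proposition~\ref{prop}. We may assume that
$D\ne0$. Put $\delta_i=\deg D_i$ and number the components so that
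\[
0<\delta_1\le\delta_2\le\dots\le\delta_r.
\]
Among components of the same degree, we put those with $d_i=1$ first.

\subsection{Construction of forms}
Let $\alpha\colon X\dashrightarrow A$ be the Albanese map of a
resolution $Y$ of $X$. It is a morphism on the smooth locus of $X$.
Let $a$ be the dimension of its image and $F_0$ the function field of
the image. Pulling back a suitable invariant $a$-form from $A$, we
get a top form $\omega_0$ of $F_0$ without poles. (If $a=0$, then
$F_0=\CC$ and we take $\omega_0=1$.)

A Weil divisor $E\approx0$ is the image of an algebraically trivial
divisor on $Y$, and $\Pic^0(Y)$ is pulled back from $A$. Hence
\[
\dv(f)=E+\alpha^*\Theta
\]
for some $f\in\CC(X)^*$ and some divisor $\Theta$ on $A$ whose
support does not contain the image of $\alpha$. We call $f$ an
\emph{equation} of $E$.

For $k=1,\dots,r$ we now define a field $F_k$, a top form $\omega_k$
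of $F_k$, and a number $b_k\in\{0,1\}$. There are three types of
indices.
\begin{enumerate}
\item[(I)] The class of $D_k$ in $(\Weil(X)/\approx)\otimes\QQ$ is
not in the span of $D_1,\dots,D_{k-1}$. Put $F_k=F_{k-1}$,
$\omega_k=\omega_{k-1}$ and $b_k=1$.
\end{enumerate}
If $k$ is not of type (I), there is an integral divisor $E_k\approx0$
whose components are $D_k$ and some $D_i$ of type (I) with $i<k$.
Choose an equation $f_k$ of $E_k$ and put $F_k=F_{k-1}(f_k)$.
\begin{enumerate}
\item[(II)] $f_k$ is transcendental over $F_{k-1}$. Put
$\omega_k=\omega_{k-1}\wedge df_k/f_k$ and $b_k=1$.
\item[(III)] $f_k$ is algebraic over $F_{k-1}$. Put
$\omega_k=\omega_{k-1}$ and $b_k=0$.
\end{enumerate}
At most $\rho$ indices have type (I), and at most $n-a$ have type
(II). Thus
\begin{equation}
\label{count}
\sum b_i\le\rho+n-a.
\end{equation}

\begin{claim}
\label{poles}
With $D^{\ver}$ taken with respect to $F_k$, we have
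\[
\dv(\omega_k)\ge-\sum_{i\le k}b_iD_i,\qquad
\dv(\omega_k)+D^{\ver}\ge\sum_{i\le k}(d_i-b_i)D_i.
\]
\end{claim}

\begin{proof}
We compare coefficients along a prime divisor $\Gamma$. Dividing an
$f_j$ by a nonzero element of $F_0$ changes neither $F_k$ nor
$\omega_k$, because $\omega_0$ is a top form of $F_0$. Dividing by
local equations of the divisors $\Theta$, we may therefore assume
that $\ord_\Gamma(f_j)$ is the coefficient of $\Gamma$ in $E_j$ for
every $j$.

Suppose that $\Gamma$ occurs in no $E_j$ with $j\le k$. Then
$\omega_k$ has no pole along $\Gamma$, so both left-hand sides have
coefficient $\ge0$. If $\Gamma$ is among $D_1,\dots,D_k$, it has type
(I). So both right-hand sides have coefficient $\le0$.

Suppose that $\Gamma$ occurs in some $E_j$ with $j\le k$. Then
$\Gamma=D_i$ with $i\le k$, and $\Gamma$ is vertical since
$\ord_\Gamma(f_j)\ne0$. Both inequalities now say that $\omega_k$ has
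a pole of order at most $b_i$ along $D_i$. A wedge product of
logarithmic forms has at most a simple pole, which settles the case
$b_i=1$. If $b_i=0$, then $D_i$ occurs only in $E_i$, and $df_i/f_i$
is not a factor of $\omega_k$, so there is no pole.
\end{proof}

\subsection{The inequality}
By Lemma~\ref{degree} and Claim~\ref{poles},
\[
\sigma_k:=\sum_{i\le k}(b_i-d_i)\delta_i\ge0,\qquad 0\le k\le r.
\]
Summation by parts gives
\begin{equation}
\label{abel}
\sum_{i=1}^r(b_i-d_i)=
\sum_{k=1}^{r-1}\sigma_k
\Bigl(\frac1{\delta_k}-\frac1{\delta_{k+1}}\Bigr)
+\frac{\sigma_r}{\delta_r}\ge0.
\end{equation}
Together with \eqref{count}, this proves that $\sum d_i\le\rho+n$.

\subsection{The torus}
From now on $\sum d_i=\rho+n$. Then $a=0$, exactly $n$ indices have
type (II), and $\sum b_i=\sum d_i$. By \eqref{abel}, $\sigma_k=0$
whenever $k=r$ or $\delta_k<\delta_{k+1}$.

Put $B=\sum b_iD_i$. Since $\omega_r$ is an $n$-form, the divisor
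$\dv(\omega_r)+B$ has degree $\deg(K_X+D)+\sigma_r=0$. It is
effective by Claim~\ref{poles}, hence zero. For $k$ of type (II), the
divisor $\dv(f_k)=E_k$ is supported on $B$. By Lemma~\ref{torus}, $X$
is toric and $B$ is the sum of its invariant prime divisors.

Suppose that $d_l=1$, and let $k$ be the number of components of
degree less than $\delta_l$. Then $\sigma_k=0$, and our numbering
gives $0\le\sigma_l=\sum_{k<i\le l}(b_i-1)\delta_i$. Hence $b_l=1$.
Thus $\down{D}\le B$, and $(X,\down{D})$ is toric.

\subsection{The plt condition}
Assume now that $(X,D)$ is plt, and use the notation of
Lemma~\ref{discrepancy}. We have $|J|=\sum d_i$ and $\lambda\ge0$.
Moreover, $\lambda$ vanishes only at $0$ and on the rays of the
components of $\down{D}$.

Divide $J$ into \emph{blocks} according to the linear equivalence
class of $B_j$. For a block $P$ put $u_P=\sum_{j\in P}u_j$. Let $N_0$
be the intersection of $N$ with the linear span of all the $u_P$.

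\begin{claim}
\label{blocks}
Each $s_i$ has a monomial $x_j$ of ordinary degree one. If $P(i)$
denotes the block of $j$, then $\sum_{P(i)=P}d_i=|P|$ for every block
$P$. Either $N_0=0$, or $N_0$ is generated by the vector of a
component of $\down{D}$.
\end{claim}

\begin{proof}
For $w=(1,\dots,1)$, Lemma~\ref{discrepancy} gives
$\sum d_i(1-v_w(s_i))\ge0$. No $s_i$ has a constant term, so each has
a linear term. The block $P(i)$ is well defined because $s_i$ is
homogeneous.

Now let $w$ take a constant rational value $w_P\in[1,2]$ on each
block $P$. Nonlinear monomials have weight at least $2$, so
$v_w(s_i)=w_{P(i)}$ and
\[
\lambda\Bigl(\sum_Pw_Pu_P\Bigr)=
\sum_Pw_P\Bigl(|P|-\sum_{P(i)=P}d_i\Bigr).
\]
This linear function of $(w_P)$ is nonnegative on the cube and
vanishes at its center. So it is identically zero, which is the
second assertion. It follows that the linear map
$(w_P)\mapsto\sum w_Pu_P$ sends the cube into the union of $0$ and
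the finitely many rays of $\down{D}$. Its image is therefore zero or
the line through one of these rays.
\end{proof}

\begin{claim}
\label{basis}
If one index is omitted from each block, the remaining vectors $u_j$
form a basis of $N/N_0$. In particular, $u_j\in N_0$ if and only if
$\{j\}$ is a block.
\end{claim}

\begin{proof}
The group $N/N_0$ is torsion free, and the remaining vectors span it
over $\QQ$. Let $j$ be a remaining index and $l$ the omitted index of
its block. Then $x_j/x_l$ is a character of the torus. As a linear
function on $N$, it is $1$ on $u_j$, $-1$ on $u_l$ and $0$ on the
other generators, so it vanishes on $N_0$. These integral functions
on $N/N_0$ are dual to the remaining vectors, which therefore form a
basis.
\end{proof}

We now arrange the $u_j$ into groups as in \ref{bundles}.

\subsection{Case: $N_0=0$}
\label{case0}
Take the blocks as groups. Each has sum $0$. By Claim~\ref{basis},
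the $u_j$ are the ray generators of $X'=\prod_P\PP^{|P|-1}$.

\subsection{Case: $N_0\ne0$}
\label{case1}
Here $N_0=\ZZ e$, where $e=u_0$ is the vector of a component $S=B_0$
of $\down{D}$. Write $u_P=c_Pe$ with $c_P\in\ZZ$. By
Claim~\ref{basis}, $\{0\}$ is a block. By Claim~\ref{blocks}, $S$ is
the only $D_i$ with $P(i)=\{0\}$. We shall find a block $Q$ with
$c_Q=-1$.

\subsubsection{Subcase: $x_0$ occurs in some $s_i$ with $D_i\ne S$}
\label{subA}
Put $Q=P(i)\ne\{0\}$. Let $x_l$, $l\in Q$, be a monomial of $s_i$,
and let $\mu$ be a monomial of $s_i$ divisible by $x_0$. No variable
from $Q$ divides $\mu$, since the quotient would be a nonconstant
monomial of class zero. So the character $m$ given by $\mu/x_l$
satisfies
\[
\langle m,e\rangle>0,\qquad \langle m,u_Q\rangle=-1,\qquad
\langle m,u_P\rangle\ge0\quad\text{for }P\ne Q.
\]
Hence $c_Q=-1$, and $c_P\ge0$ for all $P\ne Q$.

\subsubsection{Subcase: $x_0$ occurs in no $s_i$ with $D_i\ne S$}
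\label{subB}
Apply Lemma~\ref{discrepancy} with $w_0=-1$ and all other weights
zero. It gives $\lambda(-e)=-1+1=0$. So $-e=u_l$ is the vector of a
second component of $\down{D}$, and $Q=\{l\}$ is a block with
$c_Q=-1$.

\medskip
In both subcases, take as groups the set $Q\cup\{0\}$, which has sum
$0$, and the remaining blocks $P$, which have sums $c_Pe$. None of
these $P$ is a singleton: its vector would be $-e$, which is excluded
in either subcase. By Claim~\ref{basis} and \ref{bundles}, the $u_j$
are the ray generators of
\[
X'=\PP(\OOO_Z^{\oplus q}\oplus\LLL),\qquad q=|Q|,\qquad
Z=\prod_{P\ne Q,\{0\}}\PP^{|P|-1},
\]
where $\LLL$ has multidegree $(c_P)$, and $S$ corresponds to
$\PP(\OOO_Z^{\oplus q})$.

\subsection{The fan and the boundary}
In every case, the sum of a group is $0$ or a positive multiple of a
generator $u_j$ outside that group. A cone of the fan of $X$ is
strictly convex, and any ray of the fan lying in it is one of its
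edges. So no such cone contains a whole group. By \ref{bundles}, the
fan of $X$ is a subfan of the fan of $X'$. Since it is complete,
$X=X'$.

The components of $\down{D}$ are invariant. They are pairwise
disjoint, since blowing up an intersection of two of them would give
an exceptional divisor of log discrepancy at most $0$. By
\ref{bundles}, two invariant prime divisors are disjoint only if
their vectors make up a whole group. Thus $\down{D}$ is zero, or one
invariant prime divisor, or the sum of the two divisors of a
two-element group.

In Case~\ref{case0}, these possibilities give (a), (b) and (c), with
$\LLL$ trivial. In Case~\ref{case1} we have $S\le\down{D}$. If
$\down{D}=S$, we are in Subcase~\ref{subA}, so $\LLL$ is nef and (b)
holds. Otherwise $Q\cup\{0\}$ has two elements and (c) holds. This
proves Proposition~\ref{prop}, and with it Theorem~\ref{main}. \qed

\subsubsection*{Concluding remark}
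All the pairs in Proposition~\ref{prop} occur. In each of (a), (b)
and (c), every invariant prime divisor outside the prescribed
$\down{D}$ moves in a base point free linear system. Replace each
such divisor in the toric boundary by half the sum of two general
members of its system. This preserves the class of the boundary and
the sum of its coefficients, and the new pair is plt by Bertini's
theorem.

\end{document}
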